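\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\card}[1]{\##1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[A lower bound theorem for arborescences of polytopes]{A lower bound theorem for the arborescences of a $d$-polytope with $n$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic linear functional $f$ directs the graph of a polytope, and an $f$-arborescence selects one improving edge at every nonoptimal vertex. These selections are the memoryless pivot rules of the simplex method. Athanasiadis, De Loera, and Zhang found the maximum number of $f$-arborescences of a $d$-polytope with $n$ vertices for every $d$, and the minimum for $d=3$. They left the minimum open for $d\ge4$.

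We prove that the minimum is $2(n-1)(n-2)\cdots(n-d+2)$ for all $n>d\ge 3$. The only minimiser is the $(d-2)$-fold pyramid over a polygon, with the functional placing every apex below the polygon.
\end{abstract}

\maketitle

\section{Introduction}

All polytopes in this paper are convex, and a \emph{$d$-polytope} is one of dimension $d$. We write $[a\ldots b]$ for the set of integers from $a$ to $b$.

Let $P$ be a $d$-polytope with $n$ vertices, and let $f$ be a linear functional that is \emph{generic}, that is, nonconstant on each edge of $P$. Direct every edge towards its end with the larger value of $f$. An \emph{$f$-arborescence} is a spanning tree of the graph of $P$ in which a directed path leads from every vertex to the maximiser of $f$. Such a tree records what a memoryless pivot rule does at each vertex of the linear program $(P,f)$; see Black et al.~\cite{BlaDeLLutSan23}.

Athanasiadis, De Loera, and Zhang~\cite{AthDeLZha22} studied the extreme values of the number of $f$-arborescences for given $d$ and $n$. They showed that the maximum is $2\cdot 3^{n-3}$ for $d=3$ and $(n-1)!$ for $d\ge4$, and that the minimum is $2(n-1)$ for $d=3$. The remaining case was left as a question.

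\begin{problem}[\cite{AthDeLZha22}]\label{prob:minimum}
For $n>d\ge4$, what is the minimum number of $f$-arborescences, over all $d$-polytopes with $n$ vertices and all generic functionals $f$?
\end{problem}

Their value for $d=3$ is attained by a pyramid over a polygon. Taking further pyramids gives the natural candidate
\begin{equation}\label{eq:phi}
\varphi(n,d):=\frac{2\,(n-1)!}{(n-d+1)!}=2(n-1)(n-2)\cdots(n-d+2),\quad\text{for $n>d\ge2$}.
\end{equation}
We prove that $\varphi(n,d)$ is the answer for every $n$ and $d$, and we determine the case of equality (Theorem~\ref{thm:main}). We know of no earlier solution of Problem~\ref{prob:minimum} in any dimension $d\ge4$.

The result depends on $f$ only through a few properties of the order that it puts on the vertices. An \emph{ordered polytope} is a polytope together with a linear order of its vertices. We call vertices \emph{higher} or \emph{lower} according to this order, and we direct every edge upwards. The \emph{outdegree} $\delta(u)$ of a vertex $u$ is the number of its higher neighbours. The order is \emph{monotone} if it satisfies the following.
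\begin{enumerate}[{\rm (M1)}]
\item Every vertex other than the highest has a higher neighbour.
\item In a face of dimension $2$ or $3$, every vertex other than the lowest of the face has a lower neighbour in the face.
\end{enumerate}
A small perturbation of a generic functional separates all the vertices without changing the direction of any edge, and the resulting order is monotone. An arborescence amounts to a choice of one higher neighbour for every vertex other than the highest vertex $x$. Hence, as noted in \cite{AthDeLZha22}, the number of arborescences is
\[
\tau(P):=\prod_{u\ne x}\delta(u).
\]

The sum of the outdegrees is the number of edges, so Problem~\ref{prob:minimum} is a multiplicative analogue of Gr\"unbaum's lower bound problem for edges \cite[Sec.~10.2]{Gru03}. The two problems have different minimisers. For $d+3\le n\le 2d$, the fewest edges occur in a multifold pyramid over a simplicial prism \cite{Xue21}, and this polytope does not minimise $\tau$.

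Our proof starts at the highest vertex. The $2$-faces through a vertex contain a subdivision of the graph of its vertex figure, a classical observation that underlies the subdivision of $K_{d+1}$ found in every $d$-polytope \cite{GruMot63}, \cite[Sec.~11.1]{Gru03}. We add the vertices outside the vertex figure one at a time and estimate the factor that each contributes (Lemma~\ref{lem:basic}). The order on the vertex figure need not be monotone, but each of its vertices has one additional higher neighbour. For this reason the induction is carried out on the shifted products $\prod_u(\delta(u)+c)$ with $c\ge1$, for arbitrary orders (Proposition~\ref{prop:shifted}).

We close with a question on these shifted products in Section~\ref{sec:conclusions}. The two numerical lemmas that we need are proved in Section~\ref{sec:inequalities}.

\section{Multifold pyramids over polygons}\label{sec:minimisers}

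We first check that the value \eqref{eq:phi} is attained.

\begin{lemma}\label{lem:minimiser}
Let $n>d\ge2$, and let $P$ be a $d$-polytope with $n$ vertices and a monotone order. Suppose that the $n-d+2$ highest vertices form the vertex set of a $2$-face $G$. Then $P$ is a $(d-2)$-fold pyramid over $G$, and $\tau(P)=\varphi(n,d)$. For all $n$ and $d$, such an order is induced by a generic linear functional.
\end{lemma}

\begin{proof}
There are $d-2$ vertices outside $G$, so each of them raises the dimension of the affine hull by one. Thus $P$ is a $(d-2)$-fold pyramid over $G$, and each apex is adjacent to all other vertices. The $i$th lowest apex has outdegree $n-i$. By (M2), the lowest vertex of $G$ has outdegree $2$, the highest has outdegree $0$, and the others have outdegree $1$. This gives $\tau(P)=\varphi(n,d)$.

For the last statement, take an affine function that separates the vertices of $G$. It extends to the affine hull of $P$ with any prescribed values at the apices.
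\end{proof}

\begin{remark}\label{rmk:prism}
Condition (M2) cannot be omitted from the lower bound. In a triangular prism, make two nonadjacent vertices the lowest ones. The other four vertices induce a path; order them along it. Then (M1) holds, and $\tau=3\cdot3=9<10=\varphi(6,3)$.
\end{remark}

\section{Vertex figures and auxiliary results}\label{sec:auxiliary}

We use the following standard facts; see \cite{Gru03,Zie95}. A vertex $x$ of an $e$-polytope $Q$ has at least $e$ neighbours, and it is \emph{simple} if it has exactly $e$. The \emph{vertex figure} $Q/x$ is an $(e-1)$-polytope whose $(k-1)$-faces correspond to the $k$-faces of $Q$ containing $x$. If $x$ is simple, then any $k$ edges at $x$ lie in a unique $k$-face, and this face contains no other edge at $x$. An edge of $Q$ with both ends in a face is an edge of that face.

\subsection{The $2$-faces through the highest vertex}\label{sec:routes}

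Let $Q$ be an ordered $e$-polytope with $n$ vertices, where $e\ge2$. The order is arbitrary throughout this section. Let $x$ be the highest vertex, $B$ the set of its neighbours, and $W$ the set of the remaining vertices, which we call \emph{outer}. We regard the graph $H$ of $Q/x$ as a graph on the ordered set $B$, and we denote its outdegrees by $\delta_H$.

An edge $uv$ of $H$ corresponds to a $2$-face through $x$. Deleting $x$ from the boundary cycle of this face leaves a path from $u$ to $v$, the \emph{route} of $uv$.

\begin{lemma}\label{lem:routes}
The interior vertices of a route are outer, and every outer vertex lies on at most one route.
\end{lemma}

\begin{proof}
The only neighbours of $x$ in a $2$-face are its two neighbours on the boundary cycle. Two distinct $2$-faces through $x$ meet in $x$ or in an edge at $x$.
\end{proof}

Let $uv$ be an edge of $H$ with $u$ lower than $v$, and follow its route from $u$.
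\begin{itemize}
\item If the first step goes up, we say that $uv$ \emph{rises}. When this step ends at an outer vertex, we call it a \emph{substitute edge}.
\item If the first step goes down, we say that $uv$ \emph{dips}. The lowest vertex of the route is then an interior one, which we call a \emph{pit}.
\end{itemize}
By Lemma~\ref{lem:routes}, at most one substitute edge enters an outer vertex, and none enters a pit. A pit has outdegree at least $2$.

For $u\in B$, let $t(u)$ be the number of dipping edges of $H$ with lower end $u$. Let $k(u)$ be the number of edges of $Q$ that go up from $u$ to an outer vertex and are not substitute edges. The number of pits is $t:=\sum_{u\in B}t(u)$. The edges going up from $u$ include $ux$, the first steps of $\delta_H(u)-t(u)$ routes, and $k(u)$ further edges. Hence
\begin{equation}\label{eq:outdegree}
\delta(u)\ge \delta_H(u)+1-t(u)+k(u),\quad\text{for $u\in B$}.
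\end{equation}

The next lemma turns \eqref{eq:outdegree} into the estimate on which both of our bounds rest.

\begin{lemma}\label{lem:basic}
Let $c\ge0$ be an integer, and put $d:=e+c$ and $y:=\card B-e+3$. Let $(A_w)_{w\in W}$ be subsets of $B$ such that every $u\in B$ belongs to exactly $k(u)$ of them, and put $\alpha(w):=d-2-\card A_w$. For any enumeration $w_1,\ldots,w_m$ of $W$, define
\begin{equation}\label{eq:C-Delta}
C:=\prod_{j=1}^{m}\frac{y+j-1+\alpha(w_j)}{y+j-1},\qquad
\Delta:=\prod_{u\in B}\frac{\delta_H(u)+1+c}{\delta_H(u)+1+c-t(u)}.
\end{equation}
Then all the factors of $C$ are positive, $\Delta\le\left(\frac{c+2}{c+1}\right)^{t}$, and
\begin{equation}\label{eq:basic}
\prod_{u\in B}(\delta(u)+c)\ge\frac{1}{\Delta C}\cdot\frac{\varphi(n+c,d)}{\varphi(\card B+1+c,d)}\prod_{u\in B}(\delta_H(u)+1+c).
\end{equation}
If equality holds in \eqref{eq:basic}, then every $A_w$ consists of the $\card A_w$ lowest vertices of $B$.
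\end{lemma}

\begin{proof}
Put $g(u):=\delta_H(u)+1+c$ and $L:=\card B+1+c$. Since $t(u)\le\delta_H(u)$, we have $g(u)-t(u)\ge c+1$. So $g(u)/(g(u)-t(u))$ is a product of $t(u)$ ratios $(i+1)/i$ with $i\ge c+1$, which gives the bound on $\Delta$.

By \eqref{eq:outdegree},
\[
\delta(u)+c\ge g(u)-t(u)+k(u)\ge\frac{g(u)-t(u)}{g(u)}\,\bigl(g(u)+k(u)\bigr).
\]
The $i$th lowest vertex $u$ of $B$ satisfies $g(u)\le L-i$. Therefore Lemma~\ref{lem:increments} yields
\[
\prod_{u\in B}(\delta(u)+c)\ge\frac1\Delta\prod_{j=1}^m\frac{L+j-1}{L+j-1-\card A_{w_j}}\ \prod_{u\in B}g(u),
\]
with the stated condition for equality. We have $L+j-1-\card A_{w_j}=y+j-1+\alpha(w_j)$, and this number is positive. Finally, $n+c=L+m$, and \eqref{eq:phi} gives
\[
\frac{\varphi(L+m,d)}{\varphi(L,d)}=\prod_{j=1}^m\frac{L+j-1}{y+j-1}.\qedhere
\]
\end{proof}

Observe that $y\ge3$, with equality exactly when $x$ is simple.

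\subsection{A lower bound for arbitrary orders}

\begin{proposition}\label{prop:shifted}
Let $e\ge1$ and $c\ge1$ be integers, and let $Q$ be an ordered $e$-polytope with $n$ vertices. Then
\[
\prod_{u}(\delta(u)+c)\ge\frac{\varphi(n+c,e+c)}{(c-1)!},
\]
where the product runs over all the vertices of $Q$. Equality holds only if $Q$ is a simplex.
\end{proposition}

\begin{proof}
We use induction on $e$, for all $c\ge1$ at once. For $e=1$, both sides equal $c(c+1)$. Let $e\ge2$, put $d:=e+c$, and keep the notation of Section~\ref{sec:routes}. The induction hypothesis for $Q/x$ and the shift $c+1$ reads
\begin{equation}\label{eq:induction}
\prod_{u\in B}(\delta_H(u)+1+c)\ge\frac{\varphi(\card B+1+c,d)}{c!}.
\end{equation}

For $w\in W$, put $X(w):=\delta(w)+c$. Let $A_w$ be the set of lower neighbours of $w$ in $B$ that are not joined to $w$ by a substitute edge. The vertex $x$ contributes the factor $c$ to the product. So \eqref{eq:basic} and \eqref{eq:induction} give
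\begin{equation}\label{eq:shifted-ratio}
\prod_u(\delta(u)+c)\ge\frac{\varphi(n+c,d)}{(c-1)!}\cdot\frac{\prod_{w\in W}X(w)}{\Delta C},\qquad\text{where }\Delta\le(3/2)^t.
\end{equation}

Let $\Gamma$ be the directed graph that $Q$ induces on $W$, with indegrees $b(w)$ and outdegrees $\beta(w)$. Let $\sigma(w)\in\{0,1\}$ be the number of substitute edges entering $w$. The degree of $w$ in $Q$ is $\delta(w)+\card A_w+\sigma(w)+b(w)\ge e$, and so
\begin{equation}\label{eq:shifted-alpha}
\alpha(w)\le X(w)-2+\sigma(w)+b(w).
\end{equation}
Put $o(w):=X(w)-2$ if $w$ is a pit, and $o(w):=X(w)-1$ otherwise. Then $o(w)\ge0$ and $\alpha(w)\le o(w)+b(w)$. Since $\beta(w)\le\delta(w)\le X(w)-1$, the number $\theta(w):=o(w)+\beta(w)$ satisfies
\begin{equation}\label{eq:shifted-theta}
1+\frac{\theta(w)}{3}\le
\begin{cases}
\frac23X(w),&\text{if $w$ is a pit};\\[2pt]
\frac13(2X(w)+1)\le X(w),&\text{otherwise}.
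\end{cases}
\end{equation}
By Lemma~\ref{lem:hooks}(i) and $y\ge3$, some enumeration of $W$ has $C\le\prod_w(1+\theta(w)/3)$. For this enumeration $\Delta C\le\prod_wX(w)$, and the inequality follows.

Now suppose that equality holds. Then all the estimates above are tight. In particular, $Q/x$ is a simplex by induction, so it suffices to show that $W$ is empty.

Suppose otherwise, and let $w$ be the highest outer vertex, so that $\beta(w)=0$. If $w$ were a pit, then $X(w)\ge3$ and $\theta(w)=X(w)-2$, making \eqref{eq:shifted-theta} strict. So $w$ is not a pit. Tightness in \eqref{eq:shifted-theta} forces $X(w)=1$, and hence $\delta(w)=0$. Tightness in $\alpha(w)\le o(w)+b(w)$ forces $\sigma(w)=1$, by \eqref{eq:shifted-alpha}. Thus $w$ follows $u$ on the route of a rising edge $uv$, where $u$ is lower than $v$.

The next vertex $v'$ on this route is lower than $w$. If $v'$ is outer, then it is not a pit and $X(v')\ge2$, so \eqref{eq:shifted-theta} is strict for $v'$. If $v'=v$, then $A_w$ contains $v$ but not the lower vertex $u$, so \eqref{eq:basic} is strict. Both cases contradict equality.
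\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $P$ be a $d$-polytope with $n$ vertices and a monotone order. Then
\[
\tau(P)\ge\varphi(n,d).
\]
Equality holds if and only if the $n-d+2$ highest vertices form the vertex set of a $2$-face. In that case $P$ is a $(d-2)$-fold pyramid over this face.
\end{theorem}

For $d=2$ the theorem follows from Lemma~\ref{lem:minimiser}, so let $d\ge3$. We use the notation of Section~\ref{sec:routes} with $Q=P$ and $e=d$, and we take $c=0$ in Lemma~\ref{lem:basic}. Proposition~\ref{prop:shifted}, applied to $P/x$ with the shift $1$, gives $\prod_{u\in B}(\delta_H(u)+1)\ge\varphi(\card B+1,d)$. This is strict if $x$ is not simple. Hence, for any sets $A_w$ as in Lemma~\ref{lem:basic} and any enumeration of $W$,
\begin{equation}\label{eq:ratio}
\frac{\tau(P)}{\varphi(n,d)}\ge\frac{\prod_{w\in W}\delta(w)}{\Delta C},\qquad\text{where }\Delta\le2^t,
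\end{equation}
and the first inequality is strict if $x$ is not simple.

The plan is as follows. Claim~\ref{cl:sets} constructs the sets $A_w$. Claim~\ref{cl:nonsimple} settles the case in which $x$ is not simple. When $x$ is simple, our general estimate falls short by a factor of $4/3$, and Claim~\ref{cl:spare} recovers this factor in most cases. The exceptions have at most one pit and are handled in Claim~\ref{cl:one-pit}, which uses (M2) for $3$-faces. The polytopes that survive these claims include all the minimisers.

\subsection{Claim~\ref{cl:sets}: Redistributing the lower neighbours}

By (M2), the boundary of a $2$-face through $x$ consists of two directed paths from its lowest vertex to $x$. This has two consequences. First, an interior vertex of a route that is not a pit has one lower and one higher neighbour on the route; we call such a vertex \emph{passing}. Second, the only edges of routes that go up from $B$ to $W$ are the substitute edges.

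An outer vertex that lies on no route is \emph{free}. Every outer vertex has outdegree at least $1$ by (M1), and a free vertex of outdegree exactly $1$ is \emph{plain}.

For $w\in W$, let $\iota(w)$ be the number of edges that enter $w$ and belong to no route. Since $w$ has at least $d$ neighbours,
\begin{equation}\label{eq:iota}
\iota(w)\ge
\begin{cases}
d-1-\delta(w),&\text{if $w$ is passing};\\
d-\delta(w),&\text{if $w$ is a pit or free}.
\end{cases}
\end{equation}
An edge entering an outer vertex is \emph{counted} if it belongs to no route and its lower end is not plain. Exactly $k(u)$ counted edges leave a vertex $u\in B$.

\begin{claim}\label{cl:sets}
There are sets $I(w)\subseteq B\cup W$, for $w\in W$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Every vertex of $I(w)$ is lower than $w$.
\item The number of these sets that contain a vertex $z$ equals the number of counted edges leaving $z$.
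\item If $w$ is plain and its higher neighbour is outer, then $\card I(w)\ge d-2$. For every other outer vertex $w$, we have $\card I(w)\ge\min\{\iota(w),d-1\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Initially, let $I(w)$ consist of the lower ends of the counted edges entering $w$. Process the plain vertices whose higher neighbour is outer, from the lowest to the highest. To process such a vertex $w$, with higher neighbour $z$, move one element of $I(w)\setminus I(z)$ from $I(w)$ to $I(z)$. If there is no such element, do nothing. These moves preserve (i) and (ii).

The set $I(z)$ cannot shrink before $z$ itself is processed. We show, by induction along the order, that $\card I(z)\ge\min\{\iota(z),d-1\}$ once all the plain lower neighbours of $z$ have been processed.

Initially, $\card I(z)$ equals $\iota(z)$ minus the number of plain lower neighbours of $z$. Let $w$ be one of these neighbours. By \eqref{eq:iota} and the induction hypothesis, $\card I(w)\ge d-1$ when $w$ is about to be processed. So either $I(z)$ gains an element, or $I(w)\subseteq I(z)$ and $\card I(z)\ge d-1$ already. This completes the induction.

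A processed vertex $w$ loses at most one element of $I(w)$, and (iii) follows.
\end{proof}

From now on, $A_w:=I(w)\cap B$. These sets satisfy the hypothesis of Lemma~\ref{lem:basic}. Let $\Gamma$ be the directed graph on $W$ with an arc from $z$ to $w$ whenever $z\in I(w)$. It is acyclic by Claim~\ref{cl:sets}(i). Denote its indegrees by $b(w)$ and its outdegrees by $\beta(w)$. The table below defines an integer $o(w)\ge0$ and records the bound on $\beta(w)$ given by Claim~\ref{cl:sets}(ii).
\[
\begin{array}{l|c|c}
\text{type of $w$}&o(w)&\text{upper bound on }\beta(w)\\\hline
\text{pit}&\delta(w)-2&\delta(w)-2\\
\text{passing}&\delta(w)-1&\delta(w)-1\\
\text{plain}&0&0\\
\text{free, not plain}&\delta(w)-2&\delta(w)
\end{array}
\]
In every row, \eqref{eq:iota} and Claim~\ref{cl:sets}(iii) give $\card I(w)\ge d-2-o(w)$. Since $\card A_w=\card I(w)-b(w)$, we obtain
\begin{equation}\label{eq:alpha}
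\alpha(w)\le o(w)+b(w).
\end{equation}
So Lemma~\ref{lem:hooks} bounds $C$ in terms of the numbers $\theta(w):=o(w)+\beta(w)$. By the table,
\begin{equation}\label{eq:theta}
1+\frac{\theta(w)}4\le
\begin{cases}
\frac12\delta(w),&\text{if $w$ is a pit};\\[2pt]
\frac12(\delta(w)+1)\le\delta(w),&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Claim~\ref{cl:nonsimple}: The highest vertex is not simple}

\begin{claim}\label{cl:nonsimple}
If $x$ is not simple, then $\tau(P)>\varphi(n,d)$.
\end{claim}

\begin{proof}
Here $y\ge4$. By Lemma~\ref{lem:hooks}(i) and \eqref{eq:theta}, some enumeration of $W$ has $C\le2^{-t}\prod_w\delta(w)$. The right-hand side of \eqref{eq:ratio} is therefore at least $1$, and \eqref{eq:ratio} is strict.
\end{proof}

\subsection{Claim~\ref{cl:spare}: A spare factor of $4/3$}

For the rest of the proof, we assume that $x$ is simple. Then $y=3$ and $H$ is a complete graph. List the vertices of $B$ as $u_1,\ldots,u_d$, from the highest to the lowest. Then $\delta_H(u_i)+1=i$.

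\begin{claim}\label{cl:spare}
Suppose that an edge of $H$ other than $u_1u_2$ dips, or that an outer vertex other than a pit has outdegree at least $2$. Then $\tau(P)>\varphi(n,d)$.
\end{claim}

\begin{proof}
In both cases $W$ is nonempty. By Lemma~\ref{lem:hooks}(ii), some enumeration of $W$ has
\[
C<\frac43\prod_{w\in W}\left(1+\frac{\theta(w)}4\right).
\]

In the first case, $t(u_i)\ge1$ for some $i\ge3$. The number $\Delta=\prod_ii/(i-t(u_i))$ is a product of $t$ ratios of consecutive positive integers, and one of them is $i/(i-1)\le3/2$. Hence $\Delta\le\frac34\,2^t$.

In the second case, some vertex $w$ that is not a pit satisfies $\frac12(\delta(w)+1)\le\frac34\delta(w)$.

In either case \eqref{eq:theta} gives $\Delta C<\prod_w\delta(w)$, and the claim follows from \eqref{eq:ratio}.
\end{proof}

\subsection{Claim~\ref{cl:one-pit}: At most one pit}

By Claim~\ref{cl:spare}, we may assume the following.
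\begin{enumerate}[{\rm (a)}]
\item No edge of $H$ other than $u_1u_2$ dips. So either there is no pit and $\Delta=1$, or there is a single pit $p$ and $\Delta=2$.
\item Every outer vertex $w$ that is not a pit has $\delta(w)=1$. So $o(w)=\beta(w)=0$ for such a vertex, and every arc of $\Gamma$ leaves $p$.
\end{enumerate}

\begin{claim}\label{cl:one-pit}
Suppose that a plain vertex has its higher neighbour in $B$, or that there is a pit $p$ with $\delta(p)\ge3$. Then $\tau(P)>\varphi(n,d)$.
\end{claim}

\begin{proof}
\textbf{Case 1. A plain vertex $z$ has its higher neighbour in $B$.} By \eqref{eq:iota} and Claim~\ref{cl:sets}(iii), $\card I(z)\ge d-1$. Enumerate $W$ by putting $z$ first and ordering the other vertices according to Lemma~\ref{lem:hooks} for $\Gamma-z$. As $z$ takes the first position, Lemma~\ref{lem:hooks}(i) applies to the other positions with $y=4$. Thus
\[
C\le\frac{3+\alpha(z)}3\prod_{w\ne z}\left(1+\frac{\theta'(w)}4\right),
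\]
where $\theta'$ is defined as $\theta$ is, but with the outdegrees of $\Gamma-z$.

If $I(z)\subseteq B$, then $\alpha(z)\le-1$. Otherwise $I(z)\setminus B=\{p\}$ by (b), and then $\alpha(z)\le0$ and $\theta'(p)=\theta(p)-1$. In both situations $C<\prod_{w}(1+\theta(w)/4)$. By \eqref{eq:theta}, we get $\Delta C<\prod_w\delta(w)$, as required.

\smallskip
\textbf{Case 2. No plain vertex has its higher neighbour in $B$, and there is a pit $p$ with $\delta(p)\ge3$.} Let $G$ be the $2$-face containing the edges $xu_1$ and $xu_2$. The pit $p$ is the lowest vertex of $G$. For $i\in[3\ldots d]$, let $G_i$ be the $3$-face containing the edges $xu_1$, $xu_2$, and $xu_i$. Any two of these $3$-faces meet in $G$, and $G_i\cap B=\{u_1,u_2,u_i\}$.

We show that, for each $i\in[3\ldots d]$, either $p$ has a lower neighbour in $G_i$ or $u_i$ is a higher neighbour of $p$. Suppose that $p$ has no lower neighbour in $G_i$. By (M2), $p$ is the lowest vertex of $G_i$, and $u_i$ has a lower neighbour $z$ in $G_i$. Since $x$, $u_1$, and $u_2$ are higher than $u_i$, the vertex $z$ is outer.

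Assume that $z\ne p$. Then $\delta(z)=1$ by (b), and $z$ is not plain by the hypothesis of this case. So $z$ is passing, and its only upward edge $zu_i$ lies on its route. This is therefore the route of an edge $u_iu_l$ of $H$. The corresponding $2$-face meets $G_i$ in a face containing the nonadjacent vertices $x$ and $z$, so it lies in $G_i$. Hence $l\in\{1,2\}$ and $u_i$ is the lower end of $u_iu_l$. But then $u_iu_l$ dips, contrary to (a). Thus $z=p$, as we wanted.

Let $h$ be the number of indices $i\in[3\ldots d]$ for which $u_i$ is a higher neighbour of $p$. Each of the other $d-2-h$ indices provides a lower neighbour of $p$ in $G_i\setminus G$, and these neighbours are distinct. So $\iota(p)\ge d-2-h$, and $\card I(p)\ge d-2-h$ by Claim~\ref{cl:sets}(iii). Consequently, \eqref{eq:alpha} remains valid if we replace $o(p)$ by $h$.

Among the edges leaving $p$, two lie on its route and $h$ further ones end in $B$. Hence $\beta(p)\le\delta(p)-2-h$. With the new value of $o(p)$ we have $\theta(p)\le\delta(p)-2$, while $\theta(w)=0$ for $w\ne p$. Lemma~\ref{lem:hooks}(i) now gives an enumeration with $C\le(\delta(p)+1)/3$. By \eqref{eq:ratio},
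\[
\frac{\tau(P)}{\varphi(n,d)}\ge\frac{3\,\delta(p)}{2(\delta(p)+1)}>1.\qedhere
\]
\end{proof}

\subsection{The inequality in the remaining case}\label{sec:remaining}

By Claims~\ref{cl:nonsimple}--\ref{cl:one-pit}, we may assume that $x$ is simple, that (a) and (b) hold, and that the pit, if there is one, has outdegree $2$. Then $\prod_w\delta(w)=\Delta$. The graph $\Gamma$ has no arcs, and $o(w)=0$ for all $w\in W$. By \eqref{eq:alpha}, every $\alpha(w)$ is at most $0$, and so $C\le1$. Now \eqref{eq:ratio} gives $\tau(P)\ge\varphi(n,d)$.

\subsection{The case of equality}

Lemma~\ref{lem:minimiser} shows that the condition in the theorem is sufficient for equality, and that it makes $P$ a multifold pyramid. Conversely, suppose that $\tau(P)=\varphi(n,d)$.

The inequalities in Claims~\ref{cl:nonsimple}--\ref{cl:one-pit} are strict, so we are in the situation of Section~\ref{sec:remaining}. Moreover, $C=1$ and \eqref{eq:basic} is tight. It follows from Lemma~\ref{lem:basic} that $A_w=\{u_3,\ldots,u_d\}$ for every $w\in W$.

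Let $i\in[3\ldots d]$. Then $k(u_i)=\card W$. So every outer vertex is a higher neighbour of $u_i$, and no substitute edge leaves $u_i$. By (a), every edge of $H$ with lower end $u_i$ rises, and therefore its route is a single edge of $P$. Thus $u_3,\ldots,u_d$ are the $d-2$ lowest vertices of $P$, and each of them is adjacent to all higher vertices. Their outdegrees have the product $\varphi(n,d)/2$.

Let $T$ be the set of the $n-d+2$ highest vertices. The outdegrees of the vertices in $T\setminus\{x\}$ have the product $2$, so the subgraph induced on $T$ has exactly $\card T$ edges. This subgraph is connected by (M1). It has minimum degree at least $2$, because only $d-2$ vertices lie outside $T$. Hence it is a cycle.

The $2$-face containing $xu_1$ and $xu_2$ contains none of $u_3,\ldots,u_d$. Its boundary is therefore this cycle, and its vertex set is $T$. This proves Theorem~\ref{thm:main}. \qed

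\section{Conclusions}\label{sec:conclusions}

Together with the upper bound of \cite{AthDeLZha22}, Theorem~\ref{thm:main} shows that, for $d\ge4$, the number of $f$-arborescences of a $d$-polytope with $n$ vertices satisfies
\[
2(n-1)(n-2)\cdots(n-d+2)\le\tau(P)\le(n-1)!,
\]
and that both bounds are attained for every $n>d$. In a fixed dimension, the least possible number of memoryless pivot rules thus grows as $2n^{d-2}$.

Proposition~\ref{prop:shifted} is tight only for simplices, and it would be interesting to know its sharp form. For fixed $n$ and large $c$, the product $\prod_u(\delta(u)+c)$ equals $c^n+Ec^{n-1}+O(c^{n-2})$, where $E$ is the number of edges. For large $c$ it is therefore minimised by a polytope with the fewest edges. When $d+3\le n\le 2d$, this is a multifold pyramid over a simplicial prism \cite{Xue21}, whereas the minimiser of $\tau$ is a multifold pyramid over a polygon. We do not know which polytopes minimise the product for the values of $c$ in between.

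\section{Combinatorial inequalities and proofs}\label{sec:inequalities}

The first lemma estimates the effect of repeatedly adding $1$ to some of the factors of a product.

\begin{lemma}\label{lem:increments}
Let $B$ be a finite linearly ordered set, and let $L>\card B$. Let $g$ be a positive function on $B$ such that the $i$th lowest element $u$ satisfies $g(u)\le L-i$, for every $i$. Let $A_1,\ldots,A_m\subseteq B$, and let $k(u)$ be the number of these sets containing $u$. Then
\[
\prod_{u\in B}\frac{g(u)+k(u)}{g(u)}\ge\prod_{j=1}^m\frac{L+j-1}{L+j-1-\card A_j}.
\]
If equality holds, then every $A_j$ consists of the $\card A_j$ lowest elements of $B$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,m$ in turn, increase $g$ by $1$ on $A_j$. Just before step $j$, the value at the $i$th lowest element of $B$ is at most $L+j-1-i$. The same bound then holds at the $i$th lowest element of $A_j$, and it is strict if these two elements differ. So step $j$ multiplies $\prod_ug(u)$ by at least
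\[
\prod_{i=1}^{\card A_j}\frac{L+j-i}{L+j-1-i}=\frac{L+j-1}{L+j-1-\card A_j}.
\]
Multiplying over $j$ gives both statements.
\end{proof}

The second lemma charges the indegrees of an acyclic directed graph to the tails of its arcs.

\begin{lemma}\label{lem:hooks}
Let $\Gamma$ be an acyclic directed graph without parallel arcs, on a set $W$ of $m$ vertices, with indegrees $b(w)$ and outdegrees $\beta(w)$. Let $o(w)\ge0$ for $w\in W$, and put $\theta(w):=o(w)+\beta(w)$. Then there is an enumeration $w_1,\ldots,w_m$ of $W$ for which the products
\[
C_y:=\prod_{j=1}^m\frac{y+j-1+o(w_j)+b(w_j)}{y+j-1}
\]
satisfy the following.
\begin{enumerate}[{\rm (i)}]
\item $C_y\le\prod_{w\in W}(1+\theta(w)/y)$ for every $y>0$.
\item $C_3<\frac43\prod_{w\in W}(1+\theta(w)/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $m=0$, so let $m\ge1$. Let $h$ be the number of vertices of positive indegree; then $h<m$. Enumerate $W$ so that these $h$ vertices come first and the head of every arc precedes its tail. Then $\beta(w_j)\le\min\{j-1,h\}$ for all $j$.

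For $z>0$, $o\ge0$, and an integer $b\ge0$, we have
\begin{equation}\label{eq:split}
\frac{z+o+b}{z}\le\left(1+\frac oz\right)\left(1+\frac1z\right)^{b}.
\end{equation}

(i) Apply \eqref{eq:split} to the $j$th factor of $C_y$, with $z=y+j-1$. Assign one factor $1+1/(y+j-1)$ to each arc entering $w_j$. The arcs leaving a vertex $w$ have distinct heads, so the factors assigned to them have a product of at most
\[
\prod_{j=1}^{\beta(w)}\frac{y+j}{y+j-1}=\frac{y+\beta(w)}{y}.
\]
If $w=w_j$, then $y+j-1\ge y+\beta(w)$. Hence the remaining factor belonging to $w$ is at most $1+o(w)/(y+\beta(w))$. The product of these two bounds is $1+\theta(w)/y$.

(ii) Write $o_j:=o(w_j)$ and $b_j:=b(w_j)$. For $j\le h$, we apply \eqref{eq:split} with $z=j+3$ and $b=b_j-1$, and obtain
\[
\frac{j+2+o_j+b_j}{j+2}\le\frac{(j+3)^2}{(j+2)(j+4)}\left(1+\frac{o_j}{j+3}\right)\left(1+\frac1{j+3}\right)^{b_j}.
\]
For $j=h+1$, we have $b_j=0$ and
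\[
\frac{h+3+o_j}{h+3}<\frac{h+4}{h+3}\left(1+\frac{o_j}{h+4}\right).
\]
For $j\ge h+2$, the $j$th factor of $C_3$ is $1+o_j/(j+2)$.

In all three ranges, the denominator under $o_j$ is at least $\beta(w_j)+4$. As in (i), the factors $1+1/(j+3)$ assigned to the arcs leaving a vertex $w$ have a product of at most $(4+\beta(w))/4$. So the factors involving $o_j$ and $b_j$ contribute at most $\prod_w(1+\theta(w)/4)$. The other factors telescope:
\[
\frac{h+4}{h+3}\prod_{j=1}^h\frac{(j+3)^2}{(j+2)(j+4)}=\frac{h+4}{h+3}\cdot\frac{h+3}{3}\cdot\frac{4}{h+4}=\frac43.\qedhere
\]
\end{proof}

\end{document}
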